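\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{altthm}{Theorem}
\renewcommand{\thealtthm}{\Alph{altthm}}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Existence of Nonnegative Global Solutions of\\ Parabolic Systems with Partial Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly when the system
\[
u_t-L_1u=v^p,\qquad v_t-L_2v=u^q,\qquad p,q>0,\ pq>1,
\]
has a nontrivial nonnegative global solution. Here $L_1$ and $L_2$ are elliptic operators acting along subspaces of dimensions $N_1$ and $N_2$ which meet in dimension $k$. This settles, for all $N_1,N_2,k$ and including the critical cases, a problem posed by Levine in 1996. Majdoub recently solved the cases $k=0$ and $(N_1,N_2,k)=(1,2,1)$. Our result follows from a necessary and sufficient condition for cyclic systems with any number of equations, arbitrary subspaces, and heat operators of any fractional order.
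\end{abstract}

\section{Introduction}\label{sec1}

The subject of this paper is the existence of nontrivial nonnegative global solutions of the initial value problems
\begin{equation}\label{pair}
\begin{cases}
u_t-L_1u=v^p,\quad v_t-L_2v=u^q&\text{in }\R^n\times(0,\infty)\\
u(\cdot,0)=\varphi_1,\quad v(\cdot,0)=\varphi_2&\text{in }\R^n
\end{cases}
\end{equation}
and
\begin{equation}\label{cyc}
\begin{cases}
\partial_tu_j-L_ju_j=u_{j-1}^{p_j}&\text{in }\R^n\times(0,\infty)\\
u_j(\cdot,0)=\varphi_j&\text{in }\R^n
\end{cases}
\qquad j=1,\dots,m,\quad u_0=u_m.
\end{equation}
The exponents are positive, $pq>1$, and $p_1\cdots p_m>1$. The operator $L_j$ produces diffusion only along a linear subspace $V_j$ of $\R^n$. We assume that the $V_j$ together span $\R^n$, since a variable orthogonal to all of them would be a parameter. We call \eqref{pair} the pair problem and \eqref{cyc} the cyclic problem.

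For the pair problem let
\[
N_1=\dim V_1,\qquad N_2=\dim V_2,\qquad k=\dim(V_1\cap V_2).
\]
Fila, Levine, and Uda \cite{FLU} asked in 1994 for the critical exponents of such systems. Levine \cite{L} then made the following conjecture for $p,q\ge1$ and all $N_1,N_2,k$. (We follow the account in \cite[Section 1]{M}.)
\begin{enumerate}
\item[(L1)] If $\frac{p+1}{pq-1}<\frac{N_1}2$ and $\frac{q+1}{pq-1}<\frac{N_2}2$, then \eqref{pair} has both nontrivial global solutions and nonglobal solutions.
\item[(L2)] Otherwise \eqref{pair} has no nontrivial global solution.
\end{enumerate}
Majdoub \cite{M} has just found the true critical curve for Laplacians when $k=0$ and when $(N_1,N_2,k)=(1,2,1)$, and has shown that (L2) fails in these cases. Our results give
\begin{enumerate}
\item[(i)] the critical curve for all $N_1,N_2,k$, with variable coefficients and with one exponent allowed to be less than one (Section \ref{sec2.1});
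\item[(ii)] a necessary and sufficient condition for the cyclic problem, for every $m$ and every position of the subspaces (Section \ref{sec2.2});
\item[(iii)] the exact exponent of the life span of small solutions in the subcritical range (Section \ref{sec2.3}); and
\item[(iv)] the extension of (ii) to inequalities for the fractional operators $(\partial_t-L_j)^{\alpha_j}$ (Section \ref{sec3}).
\end{enumerate}

Let $\Pi_j$ be the orthogonal projection onto $V_j$ and $\Delta_j$ the Laplacian in the variable $\Pi_jx$. We take $L_j$ to be a symmetric, uniformly elliptic operator in divergence form on $V_j$ with bounded measurable coefficients, acting in the same variable. If $V_j=\{0\}$ then $L_j=\Delta_j=0$. By Aronson's Gaussian bounds \cite{A} there are $c,C>0$ and $M\ge1$ such that
\begin{equation}\label{Ar}
c\,e^{(t/M)\Delta_j}f\le e^{tL_j}f\le C\,e^{Mt\Delta_j}f
\quad\text{for all $t>0$ and Borel $f\ge0$.}
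\end{equation}
No other estimate for $L_j$ will be used.

Initial data are bounded nonnegative Borel functions. A solution of \eqref{cyc} on $(0,T_*)$ consists of nonnegative Borel functions, bounded on $\R^n\times(0,T)$ for each $T<T_*$, such that
\begin{equation}\label{Duh}
u_j(\cdot,t)=e^{tL_j}\varphi_j+\int_0^te^{sL_j}u_{j-1}^{p_j}(\cdot,t-s)\,ds .
\end{equation}
It is global if $T_*=\infty$, and nontrivial if some $u_j$ is positive on a set of positive measure.

Our starting point is an idea of Taliaferro \cite{T}, who found the critical exponent for $(\partial_t-\Delta)^\alpha u\ge u^\lambda$ by working with the inverse operator $J_\alpha$. He observed that $J_\alpha$ maps the heat kernel times a power of $t$ to a function of the same kind. Since powers of Gaussians are Gaussians, constructing a solution then reduces to a relation between exponents \cite[Lemma 4.1 and Theorem 5.4]{T}.

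We apply this idea to the whole family of Gaussians associated with the matrices $\tau_1\Pi_1+\dots+\tau_m\Pi_m$, and we use it for lower bounds as well as upper bounds. The main new point is that the relations between exponents decouple over dyadic scales. What remains at one scale is a discounted control problem with finitely many states. Its value function gives global solutions and its optimal paths give blow-up.

The integral in Lemma \ref{vol} is a Lov\'asz extension \cite{Lo}, and \eqref{Bell} is Bellman's inequality \cite{B}. The iteration in Lemma \ref{thr} is of the type used by John \cite{J}. Gaining a logarithm in a critical case is classical \cite{W}, and our logarithm generalizes the one that Majdoub obtains from the third Duhamel iterate when $k=0$.

\section{Statement and relevance of results}\label{sec2}

Below we state our theorems and compare them with those of \cite{EH,FLU,M,R}.

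\subsection{The pair problem}\label{sec2.1}

\begin{thm}\label{thmpair}
Suppose $p,q>0$ and $pq>1$. Then the pair problem \eqref{pair} has a nontrivial global solution if and only if
\begin{equation}\label{curve}
\begin{gathered}
\frac1{pq-1}<\frac{\min\{N_1,N_2\}}2,\\
\frac{p+1}{pq-1}<\frac{N_1}2+\frac{N_2-k}{2q},\qquad
\frac{q+1}{pq-1}<\frac{N_2}2+\frac{N_1-k}{2p}.
\end{gathered}
\end{equation}
\end{thm}

When $k=N_1=N_2=n$ we recover the following extension of Fujita's theorem \cite{F}.

\begin{altthm}[\cite{EH}]
If $L_1=L_2=\Delta$ and $pq>1$, then \eqref{pair} has a nontrivial global solution if and only if $\frac{\max\{p,q\}+1}{pq-1}<\frac n2$.
\end{altthm}

Unequal nondegenerate operators are treated in \cite{FLU,U}, and the case $N_1=0$ in \cite{FLU}. When $k=0$ we recover the closest earlier result.

\begin{altthm}[{\cite[Corollary 1.16]{M}}]
Suppose $\R^n=\R^{N_1}\times\R^{N_2}$ with $N_1,N_2\ge1$, the operators $L_1,L_2$ are the Laplacians of the two factors, and $p,q>1$. Then \eqref{pair} has a nontrivial global solution if and only if \eqref{curve} holds with $k=0$.
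\end{altthm}

As far as we know, the only degenerate case with $k\ge1$ solved before is $(N_1,N_2,k)=(1,2,1)$ \cite[Theorem 1.19]{M}. Theorem \ref{thmpair} decides Levine's conjecture for every triple.

\begin{cor}
Suppose $N_1,N_2\ge1$. Then {\rm(L1)} is true, while {\rm(L2)} is true if and only if $k=N_1=N_2$.
\end{cor}

Indeed, the hypothesis of (L1) implies \eqref{curve}, and large data give nonglobal solutions by Theorem \ref{upper}(i). If $k=N_1=N_2$, that hypothesis is equivalent to \eqref{curve}. Otherwise we may assume $N_1\le N_2$ and $k<N_2$. Then $p=q=1+2/N_1$ satisfies \eqref{curve} although $\frac{p+1}{pq-1}=\frac{N_1}2$.

\subsection{The cyclic problem}\label{sec2.2}

We extend $u_j,p_j,V_j,L_j$ to all integers $j$ with period $m$, and put
\[
P_0=1,\qquad P_j=p_1\cdots p_j\quad(j\ge1),\qquad P=P_m>1.
\]
A \emph{chain} starting at $j\ge1$ is a sequence $j=j_1<\dots<j_l$ of integers, pairwise incongruent modulo $m$, whose consecutive terms differ by less than $m$. We allow $l=1$. Finitely many chains start at $j$. For a chain let
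\[
d_1=\dim V_{j_1},\qquad d_i=\dim(V_{j_1}+\dots+V_{j_i})-\dim(V_{j_1}+\dots+V_{j_{i-1}}),
\]
and define the $m$-periodic sequence
\begin{equation}\label{F1}
F_j=\max_{\text{chains starting at }j}\ \sum_{i=1}^l\frac{P_j}{P_{j_i}}\left(\frac P{P-1}-\frac{d_i}2\right)-1 .
\end{equation}

\begin{thm}\label{thmcyc}
The cyclic problem \eqref{cyc} has a nontrivial global solution if and only if
\begin{equation}\label{crit}
F_j<0\quad\text{for }j=1,\dots,m.
\end{equation}
If \eqref{crit} holds, then there are $\varepsilon,c,C>0$ such that for all data with $0\le\varphi_j(x)\le\varepsilon e^{-|x|^2}$ there is a global solution with $u_j\le C(1+t)^{-c}$.
\end{thm}

Theorem \ref{thmpair} is the case $m=2$, $p_1=p$, $p_2=q$. The chains starting at $1$ are then $(1)$ and $(1,2)$, so
\[
F_1=\max\left\{\frac1{pq-1}-\frac{N_1}2,\ \frac{p+1}{pq-1}-\frac{N_1}2-\frac{N_2-k}{2q}\right\},
\]
and $F_2$ is obtained by exchanging $(p,N_1)$ with $(q,N_2)$.

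Cyclic systems with full diffusion are studied in \cite{R}. We know of no earlier result for $m\ge3$ with partial diffusion. In the next example the critical exponent exceeds $2$ in every dimension, unlike Fujita's exponent $1+2/n$.

\begin{cor}
Suppose $p>1$. The system $\partial_tu_j-\partial_{x_j}^2u_j=u_{j-1}^p$, $j=1,\dots,n$, has a nontrivial global solution in $\R^n$ if and only if $p^{n-1}(p-2)>1$.
\end{cor}

Here every $d_i$ is $1$ and every term of the sum in \eqref{F1} is positive. The best chain is therefore $(j,\dots,j+n-1)$, which gives $F_j=(2-p+p^{1-n})/(2(p-1))$.

\subsection{The life span}\label{sec2.3}

For fixed $\varphi_1,\dots,\varphi_m$, let $T_\varepsilon$ be the supremum of those $T_*$ for which \eqref{cyc} has a solution on $(0,T_*)$ with data $\varepsilon\varphi_1,\dots,\varepsilon\varphi_m$. When $\max_iF_i>0$, put
\[
\theta_j=\max_{j\le i<j+m}\frac{P_j}{P_i}F_i>0 .
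\]

\begin{thm}\label{thmlife}
Suppose $\max_iF_i>0$ and the $\varphi_j$ are continuous, compactly supported, and not all zero. Let $\theta=\max\{\theta_j:\varphi_j\not\equiv0\}$. Then for each $\zeta>0$ there are $c,C>0$ such that
\[
c\,\varepsilon^{-1/(\theta+\zeta)}\le T_\varepsilon\le C\varepsilon^{-1/\theta}\quad\text{for all small }\varepsilon>0.
\]
\end{thm}

Upper bounds for the pair problem with $k=0$ appear in \cite[Proposition 1.10]{M}.

\medskip
\noindent{\bf Open question.} If $\max_iF_i=0$, then no nontrivial solution is global. What is the order of $\log T_\varepsilon$ in this case?

\section{$J_\alpha$ version of results}\label{sec3}

Let $\alpha_j>0$ be an $m$-periodic sequence. For a Borel function $f:\R^n\times\R\to[0,\infty]$ which vanishes for $t\le0$, let
\[
J_jf(\cdot,t)=\int_0^\infty\frac{s^{\alpha_j-1}}{\Gamma(\alpha_j)}\,e^{sL_j}f(\cdot,t-s)\,ds .
\]
For $L_j=\Delta$ this is the operator $J_{\alpha_j}$ of \cite{T}. A solution on $(0,T_*)$ of the \emph{$J_\alpha$ problem} consists of nonnegative Borel functions, finite a.e., such that
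\begin{equation}\label{Jp}
\begin{cases}
u_j\ge J_j(u_{j-1}^{p_j})&\text{a.e. in }\R^n\times(0,T_*)\\
u_j=0&\text{in }\R^n\times(-\infty,0].
\end{cases}
\end{equation}

If we read $(\partial_t-L_j)^{\alpha_j}u_j=f_j$ as $u_j=J_jf_j$, then every solution of
\begin{equation}\label{frac}
(\partial_t-L_j)^{\alpha_j}u_j\ge u_{j-1}^{p_j},\qquad j=1,\dots,m,
\end{equation}
solves \eqref{Jp}. Conversely, if $u$ solves \eqref{Jp}, then the functions $J_j(u_{j-1}^{p_j})$ solve \eqref{frac}.

From now on
\begin{equation}\label{Fa}
F_j=\max_{\text{chains starting at }j}\ \sum_{i=1}^l\frac{P_j}{P_{j_i}}\left(\frac{P\alpha_{j_i}}{P-1}-\frac{d_i}2\right)-1 .
\end{equation}
In statements about \eqref{cyc} it is understood that all $\alpha_j=1$, so that \eqref{Fa} agrees with \eqref{F1}.

\begin{thm}\label{thmJ}
The $J_\alpha$ problem \eqref{Jp} has a nontrivial global solution if and only if $F_j<0$ for $j=1,\dots,m$.
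\end{thm}

\begin{rem}
For $m=1$ and $p_1=\lambda>1$ the condition reads $\alpha_1<\frac{n+2}2(1-\frac1\lambda)$, which is the condition in \cite[Theorem 3.1]{T}.
\end{rem}

Theorems \ref{thmcyc}, \ref{thmlife}, and \ref{thmJ} are proved in Section \ref{sec5}.

\section{Preliminary results}\label{sec4}

This section contains the estimates for $J_j$ on which the proofs rest. The positive constants $c,C$ never depend on the quantities denoted by $\tau,\tau',R,T,\varepsilon$, and $X\approx Y$ means $cY\le X\le CY$. Symmetric matrices are ordered as quadratic forms. Lower bounds for solutions of \eqref{Jp} are meant a.e. By \eqref{Ar} and Tonelli's theorem, $J_j$ preserves such bounds.

For a positive definite matrix $\Sigma$ let $G_\Sigma(x)=\exp(-\frac14\langle\Sigma^{-1}x,x\rangle)$. This function increases with $\Sigma$, and $G_\Sigma^p=G_{\Sigma/p}$. The first lemma is an anisotropic form of \cite[Lemma 4.1]{T}.

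\begin{lem}\label{gauss}
For $s>0$,
\[
e^{s\Delta_j}G_\Sigma=\left(\frac{\det\Sigma}{\det(\Sigma+s\Pi_j)}\right)^{1/2}G_{\Sigma+s\Pi_j}.
\]
\end{lem}

\begin{proof}
The Fourier transform of $G_\Sigma$ is $(4\pi)^{n/2}(\det\Sigma)^{1/2}e^{-\langle\Sigma\xi,\xi\rangle}$, and $e^{s\Delta_j}$ multiplies it by $e^{-s\langle\Pi_j\xi,\xi\rangle}$.
\end{proof}

For $\tau\in[1,\infty)^m$, with entries indexed modulo $m$, put
\[
|\tau|=\max_j\tau_j,\qquad\Sigma_\tau=\sum_{j=1}^m\tau_j\Pi_j,\qquad D(\tau)=(\det\Sigma_\tau)^{1/2}.
\]
The matrix $\Sigma_\tau$ is positive definite because the $V_j$ span $\R^n$. Let $\one=(1,\dots,1)$.

We write $\tau\le_j\tau'$ if $\tau_j\le\tau'_j$ and the other entries agree. In that case
\begin{equation}\label{order}
\Sigma_\tau\le\Sigma_{\tau'},\qquad\tau_j'\Pi_j\le\Sigma_{\tau'},\qquad\Sigma_{\tau'}\le\Sigma_\tau+\tau'_j\Pi_j,
\end{equation}
and we define
\begin{equation}\label{w}
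w_j(\tau,\tau')=(\tau'_j)^{\alpha_j}\frac{|\tau|D(\tau)}{|\tau'|D(\tau')}
=(\tau_j')^{\alpha_j-1}\min\{\tau_j',|\tau|\}\frac{D(\tau)}{D(\tau')}.
\end{equation}
For a set $S$ of integers let $V_S=\sum_{j\in S}V_j$ and
\[
r(S)=1+\tfrac12\dim V_S\quad\text{if }S\ne\emptyset,\qquad r(\emptyset)=0.
\]

\begin{lem}\label{vol}
Let $S_\rho(\tau)=\{j\in\{1,\dots,m\}:\tau_j\ge\rho\}$. Then
\[
|\tau|D(\tau)\approx\exp\int_1^\infty r(S_\rho(\tau))\,\frac{d\rho}\rho .
\]
\end{lem}

\begin{proof}
Within this proof, renumber so that $\tau_1\ge\dots\ge\tau_m$, and put $\tau_{m+1}=0$. Let $Q_i$ be the orthogonal projection onto $V_1+\dots+V_i$, and let $Q_0=0$. The nonnegative matrices $\Pi_1+\dots+\Pi_i$ and $Q_i$ have the same kernel, so they are comparable. There are finitely many numberings, and hence
\[
\Sigma_\tau=\sum_i(\tau_i-\tau_{i+1})(\Pi_1+\dots+\Pi_i)\approx\sum_i(\tau_i-\tau_{i+1})Q_i=\sum_i\tau_i(Q_i-Q_{i-1}).
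\]
Thus $D(\tau)\approx\prod_i\tau_i^{n_i/2}$, where $n_i$ is the rank of $Q_i-Q_{i-1}$. The lemma follows because
\[
r(S_\rho(\tau))=\chi_{\{\rho\le|\tau|\}}+\tfrac12\sum_in_i\chi_{\{\rho\le\tau_i\}}.\qedhere
\]
\end{proof}

The next two lemmas estimate $J_j$ from above and from below with the same factor $w_j$. For $\Lambda>0$ let
\[
H_{\tau,\Lambda}(x,t)=e^{-t/(\Lambda|\tau|)}\,G_{\Lambda\Sigma_\tau}(x)\,\chi_{(0,\infty)}(t).
\]
This function increases with $\Lambda$, and $H_{\tau,\Lambda}^p=H_{\tau,\Lambda/p}$. If $T$ is a power of $2$ or $T=\infty$, let $\mathcal D_T$ be the set of $\tau$ whose entries belong to $\{1,2,4,\dots\}$ and are at most $T$.

\begin{lem}\label{up}
Suppose $\Lambda>0$ and $\tau\in\mathcal D_T$. Then, with $C=C(\Lambda)$,
\begin{equation}\label{upJ}
J_jH_{\tau,\Lambda}\le C\sum_{\tau'\in\mathcal D_T,\ \tau\le_j\tau'}w_j(\tau,\tau')H_{\tau',\Lambda+M}
\quad\text{in }\R^n\times(0,T).
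\end{equation}
If $\alpha_j=1$ and $\tau=\one$, then the right side also bounds $e^{tL_j}G_{\Lambda\Sigma_\one}$.
\end{lem}

\begin{proof}
Put $\Lambda'=\Lambda+M$. To each $\tau'$ in the sum assign the interval $I(\tau')=(\tau_j'/2,\tau_j']$ if $\tau'\ne\tau$, and let $I(\tau)=(0,\tau_j]$. These intervals cover $(0,T)$. For $s\in I(\tau')$, \eqref{order} gives
\[
\min\{\Lambda,\tfrac12\}\Sigma_{\tau'}\le\Lambda\Sigma_\tau+Ms\Pi_j\le\Lambda'\Sigma_{\tau'}.
\]
Hence, by \eqref{Ar} and Lemma \ref{gauss},
\begin{equation}\label{upS}
e^{sL_j}G_{\Lambda\Sigma_\tau}\le C\frac{D(\tau)}{D(\tau')}G_{\Lambda'\Sigma_{\tau'}}.
\end{equation}
Let $c=1/\Lambda-1/\Lambda'$. Since $s\le|\tau'|$, $|\tau|\le|\tau'|$, and $\Lambda'\ge1$, we have for $s<t$
\[
e^{-(t-s)/(\Lambda|\tau|)}\le e\cdot e^{-c(t-s)/|\tau|}\,e^{-t/(\Lambda'|\tau'|)}.
\]
Also
\[
\int_{I(\tau')\cap(0,t)}s^{\alpha_j-1}e^{-c(t-s)/|\tau|}\,ds\le C(\tau_j')^{\alpha_j-1}\min\{\tau_j',|\tau|\}.
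\]
Combining these bounds with \eqref{w} and summing over $\tau'$ proves \eqref{upJ}. The last assertion follows from \eqref{upS} with $s=t\in I(\tau')$, because then $w_j(\one,\tau')=D(\one)/D(\tau')$ and $t\le|\tau'|$.
\end{proof}

For the lower bounds we fix $K\ge2$ and use the sets
\[
E_\tau=\{x:\langle\Sigma_\tau^{-1}x,x\rangle\le1\},\qquad
B(\tau,\kappa,h)=\kappa E_\tau\times[h|\tau|,K|\tau|].
\]

\begin{lem}\label{low}
For each $\kappa\in(0,1]$ there are $\kappa'\in(0,1]$ and $c=c(\kappa,K)$ such that, whenever $\tau\le_j\tau'$,
\begin{align}
e^{sL_j}\chi_{\kappa E_\tau}&\ge c\,\frac{D(\tau)}{D(\tau')}\chi_{\kappa'E_{\tau'}}
&&\text{for }\tau_j'\le s\le K\tau_j',\label{lowS}\\
J_j\chi_{B(\tau,\kappa,h)}&\ge c\,w_j(\tau,\tau')\chi_{B(\tau',\kappa',h+2)}
&&\text{for }0<h\le K-2.\label{lowJ}
\end{align}
\end{lem}

\begin{proof}
Choose $\mu\in(0,1/M]$ with $2^{n/2}e^{-\kappa^2/(8\mu)}\le1/4$. Since $G_{\mu\Sigma_\tau}=G_{2\mu\Sigma_\tau}^2$,
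\[
\chi_{\kappa E_\tau}\ge G_{\mu\Sigma_\tau}-e^{-\kappa^2/(8\mu)}G_{2\mu\Sigma_\tau}.
\]
Let $\Sigma=\mu\Sigma_\tau+(s/M)\Pi_j$ and $d=(\det(\mu\Sigma_\tau)/\det\Sigma)^{1/2}$. Lemma \ref{gauss} gives $e^{(s/M)\Delta_j}G_{2\mu\Sigma_\tau}\le2^{n/2}d$, and therefore
\[
e^{(s/M)\Delta_j}\chi_{\kappa E_\tau}\ge d\,(G_\Sigma-\tfrac14).
\]
By \eqref{order}, $\mu\Sigma_{\tau'}\le\Sigma\le(1+K)\Sigma_{\tau'}$. Thus $d\ge cD(\tau)/D(\tau')$, and $G_\Sigma\ge e^{-1/4}>3/4$ on $\sqrt\mu\,E_{\tau'}$. With \eqref{Ar} this proves \eqref{lowS} for $\kappa'=\sqrt\mu$.

Now let $\sigma=\tau_j'$ and $(h+2)|\tau'|\le t\le K|\tau'|$. Consider the set of $s\in[\sigma,K\sigma]$ for which $h|\tau|\le t-s\le K|\tau|$. If $\sigma\le|\tau|$, then $|\tau'|=|\tau|$ and this set contains $[\sigma,2\sigma]$. If $\sigma>|\tau|$, then $|\tau'|=\sigma$ and it contains $[t-(h+1)|\tau|,\,t-h|\tau|]$. Its measure is thus at least $\min\{\sigma,|\tau|\}$. Multiplying \eqref{lowS} by $s^{\alpha_j-1}$ and integrating over this set gives \eqref{lowJ}.
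\end{proof}

For an $m$-periodic set $S$ of integers and $T\ge1$, let $\tau^S(T)$ have $j$th entry $T$ if $j\in S$ and $1$ otherwise. The numbers $\beta_j=P_j\sum_{i>j,\,i\in S}\alpha_i/P_i$, $j\ge0$, are $m$-periodic and satisfy
\begin{equation}\label{beta}
p_j\beta_{j-1}=\beta_j+\alpha_j\chi_S(j).
\end{equation}

\begin{lem}\label{thr}
Suppose $u$ solves \eqref{Jp} with $T_*>KT$, and that for some $j\ge0$, $\kappa\in(0,1]$, and $\Theta>0$,
\[
u_j\ge\Theta T^{-\beta_j}\quad\text{on }B(\tau^S(T),\kappa,K-1).
\]
Then $\Theta\le C(\kappa)$.
\end{lem}

\begin{proof}
Let $\tau=\tau^S(T)$, $\rho_l=(1+2^{-l})/2$, and $B_l=\rho_l\kappa E_\tau\times[(K-\rho_l)T,KT]$. For $y\in V_i$,
\[
\langle\Sigma_\tau^{-1}y,y\rangle=\sup_\xi\big(2\langle y,\xi\rangle-\langle\Sigma_\tau\xi,\xi\rangle\big)\le|y|^2/\tau_i .
\]
Suppose $l\ge1$, $(x,t)\in B_l$, $y\in V_i$, and $|y|^2\le s\le4^{-l-1}\kappa^2\tau_i$. Since $\rho_{l-1}-\rho_l=2^{-l-1}$, it follows that $(x-y,t-s)\in B_{l-1}$. Hence \eqref{Ar} gives
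\[
J_i\chi_{B_{l-1}}\ge e^{-Cl}\tau_i^{\alpha_i}\chi_{B_l}.
\]
By \eqref{beta} and induction, $u_{j+l}\ge\Theta_lT^{-\beta_{j+l}}$ on $B_l$, where $\Theta_0=\Theta$ and $\log\Theta_l=p_{j+l}\log\Theta_{l-1}-Cl$. Thus
\[
\log\Theta_l\ge\frac{P_{j+l}}{P_j}(\log\Theta-C'),\qquad C'=C\sum_{i\ge1}\frac{iP_j}{P_{j+i}}<\infty .
\]
If $\log\Theta>C'$, let $l\to\infty$ through multiples of $m$. We get $u_j=\infty$ a.e. on $\bigcap_lB_l$, which has positive measure. This is impossible.
\end{proof}

\begin{lem}\label{start}
Suppose $u$ is a nontrivial global solution of \eqref{Jp}. Then there is $h_0>0$ such that, for every $K>h_0$, each $u_j$ has a positive lower bound on $B(\one,1,h_0)$.
\end{lem}

\begin{proof}
For some $i$ we have $u_i\ge c\chi_Z$, where $Z\subset\R^n\times(0,t_0)$ is a bounded Borel set of positive measure. Let $h_0=t_0+4m$ and $K>h_0$. The operator
\[
\mathcal M_jf(\cdot,t)=\frac1{K-1}\int_1^Ke^{(s/M)\Delta_j}f(\cdot,t-s)\,ds
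\]
is convolution with a probability measure, and $J_jf\ge c\mathcal M_jf$. Let $\bar p=\max_jp_j>1$ and $\psi_l=\mathcal M_{i+l}\cdots\mathcal M_{i+1}\chi_Z$. Since $0\le\psi_l\le1$, Jensen's inequality and induction give $u_{i+l}\ge c_l\psi_l^{\bar p^{\,l}}$.

Let $m\le l<2m$. For $s_1,\dots,s_l\in[1,K]$ the matrix $\sum_\nu s_\nu\Pi_{i+\nu}$ is comparable to the identity. The kernel of $\exp(\sum_\nu s_\nu\Delta_{i+\nu}/M)$ therefore has a positive lower bound on bounded sets. Writing $Z_t$ for the section of $Z$ at time $t$, we get for $x\in E_\one$ and $h_0\le t\le K$
\[
\psi_l(x,t)\ge c\int_{[1,K]^l}|Z_{t-s_1-\dots-s_l}|\,ds\ge c|Z|.
\]
The last inequality holds because, for fixed $s_2,\dots,s_l\in[1,2]$, the time $t-s_1-\dots-s_l$ covers $(0,t_0)$ as $s_1$ runs through $[1,K]$.
\end{proof}

For $A\subset\N=\{1,2,\dots\}$ let $A_j=A\cap[1,j]$ and
\[
g(A)=\sum_{j\in A}\frac{\alpha_j-r(A_j)+r(A_{j-1})}{P_j}.
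\]
The series converges absolutely because $P>1$.

\begin{lem}\label{comb}
For $j\ge1$ we have $F_j=P_j\max\{g(A):\min A=j\}$. If $\max_iF_i>0$, then $\theta_j=P_j\max\{g(A):A\subset\N\cap[j,\infty)\}$.
\end{lem}

\begin{proof}
Let $\min A=j$. Replacing $A$ by $A+\{0,m,2m,\dots\}$ changes no $r(A_i)$ and does not decrease $g$. After this replacement, let $j=j_1<\dots<j_l$ be the least elements of $A$ in the residue classes that it meets. Summing geometric series shows that $P_jg(A)$ is the expression maximized in \eqref{Fa}, although some gaps $j_{i+1}-j_i$ may exceed $m$.

If $j_{i+1}-j_i>m$, let $z$ be the sum of the terms corresponding to $j_{i+1},\dots,j_l$. When $z\le0$, delete these indices. When $z>0$, subtract $m$ from each of them, which replaces $z$ by $Pz$. Neither operation decreases $g$, and after finitely many operations we reach a chain. Conversely, every chain arises from such a set $A$. This proves the first assertion. The second follows because $F_{i+m}/P_{i+m}=P^{-1}F_i/P_i$.
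\end{proof}

\section{Proof of Theorems \ref{thmcyc}, \ref{thmlife}, and \ref{thmJ}}\label{sec5}

We divide the work among three theorems. Every solution of \eqref{cyc} solves \eqref{Jp}, so Theorem \ref{non} gives the nonexistence parts of Theorems \ref{thmcyc} and \ref{thmJ}. Theorem \ref{upper} gives the upper bound in Theorem \ref{thmlife}. The remaining assertions follow from Theorem \ref{ex}.

\begin{thm}\label{non}
If $F_j\ge0$ for some $j$, then \eqref{Jp} has no nontrivial global solution.
\end{thm}

\begin{proof}
\emph{Step 1. The path defined by a set.} Let $A\subset\N$ be nonempty. Add to $A$ every $j>\min A$ with $V_j\subset V_{A_{j-1}}$. This changes neither $\min A$ nor any of the spaces $V_{A_i}$, and it does not decrease $g(A)$. We call the resulting set saturated and still denote it by $A$. It satisfies $A+m\subset A$.

Let $N$ be the last index at which $r(A_j)$ increases, and put
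\[
\delta=r(A_N)-r(A_{N-1})>0,\qquad S=\{j\in\mathbb Z:V_j\subset V_A\}.
\]
Then $N\in A\subset S$, and $A$ agrees with $S$ on $(N,\infty)$. Let $\beta_j$ be the numbers in \eqref{beta} for this $S$, and let $\gamma_j=P_jg(A_j)$. Then $\gamma_0=0$ and
\begin{align}
\gamma_j-p_j\gamma_{j-1}&=\alpha_j\chi_A(j)-r(A_j)+r(A_{j-1})&&\text{for }j\ge1,\label{gam1}\\
\gamma_j+\beta_j&=P_jg(A)&&\text{for }j\ge N.\label{gam2}
\end{align}

For $1\le R\le T$ and $j\ge0$ define a vector $\tau^j=\tau^j(R,T)$ as follows. Its entry is $T$ at the residues that occur in $A_j$, is $R$ at the other residues of $S$, and is $1$ elsewhere. Then
\[
\tau^0=\tau^S(R),\qquad\tau^{j-1}\le_j\tau^j,\qquad\tau^j=\tau^S(T)\ \text{ for }j\ge N+m.
\]
Since $A+m\subset A$, the $j$th entry of $\tau^j$ is $R^{\chi_S(j)}(T/R)^{\chi_A(j)}$. By Lemma \ref{vol}, $|\tau^j|D(\tau^j)\approx R^{r(S)}(T/R)^{r(A_j)}$. Hence \eqref{w}, \eqref{beta}, and \eqref{gam1} give
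\begin{equation}\label{step}
w_j(\tau^{j-1},\tau^j)\approx R^{p_j\beta_{j-1}-\beta_j}\,(T/R)^{\gamma_j-p_j\gamma_{j-1}}.
\end{equation}

\emph{Step 2. A lower bound at the threshold of Lemma \ref{thr}.} Suppose $u$ is a nontrivial global solution. By Lemma \ref{comb} there is a nonempty saturated set $A$ with $g(A)\ge0$. Let $N'\ge N+m$ be a multiple of $m$, let $h_0$ be as in Lemma \ref{start}, and fix $K=h_0+4N'+2$. We will apply \eqref{lowJ} at most $2N'$ times in succession, so $h$ will stay below $K-1$. The numbers $c,\kappa,h$ change from line to line and may depend on $u$, but not on $R$ or $T$.

By \eqref{Jp}, \eqref{lowJ}, \eqref{step}, and induction, the bound
\begin{equation}\label{hyp}
u_0\ge cR^{-\beta_0}\quad\text{on }B(\tau^S(R),\kappa,h)
\end{equation}
implies, for $T\ge R$ and $0\le j\le N'$,
\begin{equation}\label{con}
u_j\ge cR^{-\beta_j}(T/R)^{\gamma_j}\quad\text{on }B(\tau^j(R,T),\kappa,h).
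\end{equation}
Lemma \ref{start} gives \eqref{hyp} for $R=1$. Take $R=1$ and $j=N'$ in \eqref{con}. Since $u_{N'}=u_0$, and $\gamma_{N'}\ge-\beta_{N'}=-\beta_0$ by \eqref{gam2}, we obtain \eqref{hyp} with $T$ in place of $R$. Thus \eqref{hyp} holds for all $R\ge1$, and \eqref{con} holds whenever $1\le R\le T$.

\emph{Step 3. A logarithmic gain.} Let $B_R$ be the set in \eqref{con} for $j=N-1$. We have
\[
p_N\beta_{N-1}=\beta_N+\alpha_N,\qquad
p_N\gamma_{N-1}=\gamma_N-\alpha_N+\delta\ge-\beta_N-\alpha_N+\delta .
\]
Therefore
\[
u_{N-1}^{p_N}\ge cT^{-\beta_N-\alpha_N}(T/R)^\delta\quad\text{on }B_R.
\]
Let $R$ run through the powers of $2$ in $[1,T]$. The numbers $(T/R)^\delta$ form a geometric progression with ratio $2^{-\delta}<1$, so any sum of distinct ones is at most $C$ times its largest term. Consequently
\[
u_{N-1}^{p_N}\ge cT^{-\beta_N-\alpha_N}\sum_R(T/R)^\delta\chi_{B_R}.
\]
We apply \eqref{lowJ} to each term. By \eqref{step}, $w_N(\tau^{N-1},\tau^N)\approx T^{\alpha_N}(T/R)^{-\delta}$. Each set $B(\tau^N(R,T),\kappa,h)$ contains $B(\tau^N(1,T),\kappa,h)$, because $|\tau^N(R,T)|=T$ and the entries of $\tau^N(R,T)$ are nondecreasing in $R$. Summing over $R$ gives
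\[
u_N\ge c(\log T)\,T^{-\beta_N}\quad\text{on }B(\tau^N(1,T),\kappa,h).
\]
For $j>N$ and $R=1$ the factor \eqref{step} is $T^{\alpha_j\chi_S(j)}$. So $m$ more applications of \eqref{lowJ}, together with \eqref{beta}, give
\[
u_{N+m}\ge c(\log T)^P\,T^{-\beta_{N+m}}\quad\text{on }B(\tau^S(T),\kappa,K-1).
\]
For large $T$ this contradicts Lemma \ref{thr}.
\end{proof}

\begin{thm}\label{upper}
Suppose that, for some $j\in\{1,\dots,m\}$, the function $\varphi_j$ in \eqref{cyc} is continuous and not identically zero. Then
\begin{enumerate}
\item[(i)] $T_\varepsilon\le2$ for all large $\varepsilon$;
\item[(ii)] if $\max_iF_i>0$, then $T_\varepsilon\le C\varepsilon^{-1/\theta_j}$ for $0<\varepsilon\le1$.
\end{enumerate}
\end{thm}

\begin{proof}
Translations preserve \eqref{Ar}, so we may assume $\varphi_j\ge c\chi_{\kappa E_\one}$. Since $u_j\ge\varepsilon e^{tL_j}\varphi_j$ and $\alpha_j=1$, inequality \eqref{lowS} shows that
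\begin{equation}\label{data}
u_j\ge c\,\varepsilon\,w_j(\one,\tau')\quad\text{on }B(\tau',\kappa',1)
\end{equation}
whenever $\one\le_j\tau'$ and $T_*>K|\tau'|$. Taking $\tau'=\one$ and $K=2$, and using Lemma \ref{thr} with $T=1$, we get (i).

For (ii), Lemma \ref{comb} provides a saturated set $A\subset[j,\infty)$ with $P_jg(A)=\theta_j$. We use the notation of Step 1 above with $R=1$, so that $\tau^{j-1}=\one$ and $\gamma_{j-1}=0$. Let $i=N+m$ and $K=2i+2$. Suppose $T\ge1$ and $T_\varepsilon>KT$.

By \eqref{data} and \eqref{step}, $u_j\ge c\varepsilon T^{\gamma_j}$ on $B(\tau^j,\kappa',1)$. Applying \eqref{lowJ} $i-j$ times and then \eqref{gam2}, we obtain
\[
u_i\ge c\,\varepsilon^{P_i/P_j}T^{\gamma_i}=c\,(\varepsilon T^{\theta_j})^{P_i/P_j}\,T^{-\beta_i}
\quad\text{on }B(\tau^S(T),\kappa'',K-1),
\]
where $\kappa''$ does not depend on $T$ or $\varepsilon$. Lemma \ref{thr} gives $\varepsilon T^{\theta_j}\le C$, which proves (ii).
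\end{proof}

\begin{thm}\label{ex}
Let $\psi(x)=e^{-|x|^2}$. Suppose that either
\begin{enumerate}
\item[(i)] $\max_iF_i<0$, $T=\infty$, and $\varepsilon_j=1$; or
\item[(ii)] $\max_iF_i>0$, $\zeta>0$, $T\ge2$ is a power of $2$, and $\varepsilon_j=T^{-\theta_j-\zeta}$.
\end{enumerate}
Then there are bounded positive Borel functions $U_1,\dots,U_m=U_0$ on $\R^n\times(0,T)$ such that
\begin{equation}\label{sup1}
J_j(U_{j-1}^{p_j})\le\tfrac12U_j
\end{equation}
and, if $\alpha_j=1$,
\begin{equation}\label{sup2}
c\,\varepsilon_j\,e^{tL_j}\psi\le\tfrac12U_j,
\end{equation}
where $c$ does not depend on $T$. In case {\rm(i)}, $U_j\le C(1+t)^{-c}$.
\end{thm}

\begin{proof}
\emph{Step 1. The exponents.} For $j\ge0$ and $S\subset\{1,\dots,m\}$ define
\[
b_j(S)=P_j\sup_{A\subset\N\cap(j,\infty)}\ \sum_{i\in A}\frac{\alpha_i-r(S\cup A_i)+r(S\cup A_{i-1})}{P_i},
\qquad\omega_j=P_j\sum_{i>j}\frac1{P_i}.
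\]
These numbers are finite and $m$-periodic in $j$. Also $b_j(S)\ge0$, $\omega_j>0$, and $p_j\omega_{j-1}=\omega_j+1$.

For $1\le j\le m$, call $(S,S')$ a $j$-transition if either $S'=S\cup\{j\}$, or $S'=S$ and $j\notin S$. In the supremum defining $b_{j-1}(S)$, restrict to sets containing $j$ in the first case and to sets omitting $j$ in the second. This gives, for every $j$-transition,
\begin{equation}\label{Bell}
p_jb_{j-1}(S)\ge b_j(S')+\alpha_j\chi_{S'}(j)-r(S')+r(S).
\end{equation}
By Lemma \ref{comb},
\begin{equation}\label{birth}
b_j(\{j\})+\alpha_j-r(\{j\})=F_j,
\end{equation}
and in case (ii) also $p_jb_{j-1}(\emptyset)=\theta_j$.

Choose $\eta>0$ so small that, for all $j$, the number $\eta(1+\omega_j)$ is at most $-F_j$ in case (i) and at most $\zeta$ in case (ii). Put
\[
e_j(S)=b_j(S)+\eta\omega_j,
\]
except that in case (i) we put $e_j(\emptyset)=0$. Then every $j$-transition satisfies
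\begin{equation}\label{strict}
p_je_{j-1}(S)\ge e_j(S')+\alpha_j\chi_{S'}(j)-r(S')+r(S)+\eta\chi_{\{S'\ne\emptyset\}}.
\end{equation}
This follows from \eqref{Bell} unless $S=\emptyset$ in case (i). In that situation it is trivial for $S'=\emptyset$, and for $S'=\{j\}$ it follows from \eqref{birth} and the choice of $\eta$.

\emph{Step 2. The amplitudes.} For $\tau\in\mathcal D_T$ let
\[
a_j(\tau)=\prod_\rho2^{-e_j(S_\rho(\tau))}\in(0,1],
\]
where $\rho$ runs through those of the numbers $2,4,8,\dots$ that are at most $T$. In case (i) only finitely many factors differ from $1$.

Suppose $\tau,\tau'\in\mathcal D_T$ and $\tau\le_j\tau'$. Then $(S_\rho(\tau),S_\rho(\tau'))$ is a $j$-transition for every $\rho$. The set $S_\rho(\tau')$ contains $j$ for exactly $\log_2\tau_j'$ values of $\rho$, and it is nonempty for exactly $\log_2|\tau'|$ values. Lemma \ref{vol} gives $|\tau|D(\tau)\approx\prod_\rho2^{r(S_\rho(\tau))}$, and likewise for $\tau'$. Summing \eqref{strict} over $\rho$, we therefore obtain
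\begin{equation}\label{amp}
a_{j-1}(\tau)^{p_j}\,w_j(\tau,\tau')\le C|\tau'|^{-\eta}a_j(\tau').
\end{equation}

\emph{Step 3. The functions $U_j$.} Since $P>1$, the recursion $\Lambda_j=\Lambda_{j-1}/p_j+M$ has a positive $m$-periodic solution. After multiplying it by a large constant, we have
\[
\Lambda_j\ge\Lambda_{j-1}/p_j+M\qquad\text{and}\qquad\psi\le G_{(\Lambda_{j-1}/p_j)\Sigma_\one}.
\]
Define
\[
W_j=\sup_{\tau\in\mathcal D_T}a_j(\tau)H_{\tau,\Lambda_j}\le1.
\]
Then $W_{j-1}^{p_j}\le\sum_\tau a_{j-1}(\tau)^{p_j}H_{\tau,\Lambda_{j-1}/p_j}$. For a given $\tau'$, at most $1+\log_2|\tau'|$ vectors $\tau\in\mathcal D_T$ satisfy $\tau\le_j\tau'$. Hence Lemma \ref{up} and \eqref{amp} give, in $\R^n\times(0,T)$,
\begin{align*}
J_j(W_{j-1}^{p_j})
&\le C\sum_{\tau'\in\mathcal D_T}(1+\log_2|\tau'|)\,|\tau'|^{-\eta}a_j(\tau')H_{\tau',\Lambda_j}\\
&\le CW_j\sum_{l\ge0}(1+l)^{m+1}2^{-\eta l}\le C_0W_j,
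\end{align*}
where $C_0$ does not depend on $T$ or $j$. Since $p_j\omega_{j-1}=\omega_j+1$, the functions $U_j=(2C_0)^{-\omega_j}W_j$ satisfy \eqref{sup1}.

If $\alpha_j=1$, the last assertion of Lemma \ref{up} and \eqref{amp} give in the same way
\[
a_{j-1}(\one)^{p_j}\,e^{tL_j}\psi\le CW_j .
\]
The number $a_{j-1}(\one)^{p_j}$ equals $1$ in case (i) and $T^{-\theta_j-\eta(1+\omega_j)}$ in case (ii). It is at least $\varepsilon_j$ in both cases, which proves \eqref{sup2}.

Finally, in case (i) we have $a_j(\tau)\le|\tau|^{-\eta\omega_j}$, so
\[
W_j\le\sup_{\sigma\ge1}\sigma^{-\eta\omega_j}e^{-t/(\Lambda_j\sigma)}\le C(1+t)^{-\eta\omega_j}.\qedhere
\]
\end{proof}

In case (i) the functions $U_j$, extended by zero for $t\le0$, form a nontrivial global solution of \eqref{Jp}. This completes the proof of Theorem \ref{thmJ}.

Now let all $\alpha_j=1$, and take initial data whose $j$th component is at most $c\,\varepsilon_j\psi$, with $c$ as in \eqref{sup2}. The Picard iterates for \eqref{Duh}, started from zero, are nondecreasing. By \eqref{sup1} and \eqref{sup2} they stay below $U_j$, so they converge to a solution on $(0,T)$ with $u_j\le U_j$. In case (i) this completes the proof of Theorem \ref{thmcyc}.

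In case (ii) the same conclusion applies to the data $\varepsilon\varphi_j$ of Theorem \ref{thmlife} whenever $\varepsilon\le c'T^{-\theta-\zeta}$, for a suitable $c'>0$. Choosing $T$ to be the largest power of $2$ with this property gives the lower bound in Theorem \ref{thmlife}.

\end{document}
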